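\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fq}{{\F_q}}
\newcommand{\Fl}{{\F_\ell}}
\newcommand{\Fpbar}{{\overline{\F}_p}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Complete families of every genus]{Complete families of curves of every
genus over one base, in odd characteristic}
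\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in odd characteristic the least genus of a complete curve
carrying a non-isotrivial family of smooth curves of genus $g$ is bounded
independently of $g$. In fact one base serves for all genera: for every odd
prime $p$ there is a global field of characteristic $p$ over which there are
non-isotrivial curves of every genus $g\ge3$ with good reduction at every place.
When $g$ is large, these families have at least $g/140$ pairwise disjoint
sections over $\Fpbar$.
\end{abstract}


\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $g\ge3$ be an integer.
Our subject is the quantity
\[
 b_k(g):=\min\{g(B): \text{$B/k$ carries a non-isotrivial family of genus $g$}\}.
\]
Here $B$ is a curve, and curves are smooth, projective and geometrically
connected unless we say otherwise. A \emph{family of genus $g$} is a smooth
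projective morphism whose fibers are curves of genus $g$, so singular fibers are
not allowed. It is \emph{isotrivial} if its map to the coarse moduli space is
constant. Thus $b_k(g)$ is the least genus of a complete curve in the moduli
stack $\cM_g$. (Complete curves in the coarse space behave differently;
see~\cite{Oo,GR}.)

Here is what is known about $b_k(g)$. The first non-isotrivial families were
found by Kodaira~\cite{Ko} and Atiyah~\cite{At}. Such families exist for all $k$
and all $g\ge3$, by a standard argument. The locus of Jacobians has boundary of
codimension at least $2$ in its closure in the Satake compactification, which is
available in every characteristic~\cite{FC}. Cutting by general hypersurfaces
gives a complete curve of Jacobians of smooth curves, and a finite cover of this
curve carries a family. On the other hand, a family over a curve of genus $0$ or
$1$ is isotrivial (see~\cite{Sz} for positive characteristic). Therefore
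\begin{equation}
\label{eqn-finite}
 2\le b_k(g)<\infty \qquad\text{for all $g\ge3$.}
\end{equation}

Good upper bounds are known only for special $g$. Bryan and Donagi~\cite{BD}
solved a problem from Kirby's list by showing that $b_{\CC}(g)=2$ when
$g=2(2n-1)n^2+1$ with $n\ge2$. If the fibers of a family of genus $g_0$ cover a
fixed curve of positive genus, then pulling back unramified covers of that curve
gives families over the same base whose genera have the form $1+n(g_0-1)$. No
finite number of such progressions contains the genera for which $g-1$ is a large
prime. Gonz\'alez-Diez and Harvey~\cite{GH} gave a construction that works for
every $g\ge4$. Stewart~\cite{St} recently generalized it, in every characteristic
other than $2$, and computed the genera of the parameter curves in characteristic
$0$; for the original construction the answer is $(g-3)4^{g-3}+1$. To summarize:
\begin{itemize}
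\item The upper bounds for $b_k(g)$ that we know of in the literature, when they
 apply to every large $g$, grow at least exponentially.
\item The topological analogue of $b_k(g)$ is bounded. Over a surface of genus
 $9$ there are surface bundles of nonzero signature with every fiber genus
 $g\ge3$~\cite{EKKOS}. These come from relations in mapping class groups, and the
 construction provides no algebraic structure.
\end{itemize}

So the basic question is whether $b_k(g)$ is bounded as $g$ grows. We settle it
for every field of odd characteristic.

\begin{thm}
\label{thm-main}
For every odd prime $p$ there are a power $q$ of $p$ and a curve $B$ over\/ $\Fq$
that carries a non-isotrivial family of genus $g$, defined over\/ $\Fq$, for every
$g\ge3$. In particular, if $k$ has odd characteristic then $b_k(g)$ is bounded
independently of $g$.
\end{thm}

In arithmetic terms, over the one global field $\Fq(B)$ there are non-isotrivial
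curves of every genus $g\ge3$ with good reduction everywhere. The restriction on
$g$ is necessary, because the coarse moduli spaces in genus at most $2$ are
affine. We do not settle the question in characteristic $0$ or $2$, and our bound
depends on $p$.

The same families can be given a number of marked points proportional to the
genus.

\begin{thm}
\label{thm-marked}
For every odd prime $p$ there is a curve over\/ $\Fpbar$ that carries, for every
sufficiently large $g$, a non-isotrivial family of genus $g$ with at least
$g/140$ pairwise disjoint sections.
\end{thm}

To reach every genus we take a sequence of unramified covers whose degrees grow
exponentially, and we close the gaps with double covers having a prescribed
number of branch points. Elkies, Howe, Kresch, Poonen, Wetherell and
Zieve~\cite{EHKPWZ} used this technique to obtain curves of every genus with many
rational points. The difficulty in our setting is that ramified covers create
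singular fibers. Suppose the fibers of a family cover a fixed curve, and we pull
back a double cover of that curve branched at a point $c$. The moving branch
points must pass through $c$, and when they do the pullback usually acquires a
node. But it remains smooth if all but one of the points above $c$ have even
ramification index. The next proposition supplies families of this kind. For an
odd prime $\ell$, we call a cover of degree $\ell$ \emph{dihedral} if its Galois
closure has dihedral group of order $2\ell$ and inertia groups of order at most
$2$. Above each branch point of such a cover the ramification indices are
$1,2,\dots,2$.

\begin{prop}
\label{prop-intro}
Let $p$ be an odd prime, let $\ell\ge409$ be a prime other than $p$, and let
$c_1,\dots,c_6$ be distinct elements of\/ $\Fpbar$. Then there are a curve $B$
over\/ $\Fpbar$, a family $\cF\to B$, and a finite $B$-morphism
$\phi\colon\cF\to B\times\PP^1$ whose geometric generic fiber is a dihedral cover
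of degree $\ell$ with exactly eight branch points, namely $c_1,\dots,c_6$ and two
points $x,y$ that are not both constant.
\end{prop}

The covers in the proposition are parametrized by a surface. When two branch
points collide, the covering curve stays smooth unless the two local monodromies
are the same reflection, which happens about once in $\ell$ times. We will show
that for large $\ell$ the degenerate covers therefore lie on a negative definite
divisor. Over $\Fpbar$ a theorem of Artin~\cite{Ar} and Keel~\cite{Ke} then gives
a complete curve that misses this divisor. Keel's results were used earlier to
construct complete families by Zaal~\cite{Za}, by Choi~\cite{Ch}, and by Chen,
Gounelas and Ottem~\cite{CGO}.

Section~\ref{sec-surface} constructs the surface and proves the negativity, and
Section~\ref{sec-dihedral} deduces Proposition~\ref{prop-intro}.
Theorems~\ref{thm-main} and~\ref{thm-marked} are proved in
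Section~\ref{sec-every}. Section~\ref{sec-limits} explains what is missing in
characteristics $0$ and $2$. Until then we take $k=\Fpbar$, and we fix $p$, $\ell$
and $c_1,\dots,c_6$ as in Proposition~\ref{prop-intro}.

\section{A negative definite divisor}
\label{sec-surface}

The goal of this section is Corollary~\ref{cor-curve}, which provides the base
curve for Proposition~\ref{prop-intro}. We work in mixed characteristic so that
monodromy can be computed topologically.

\subsection{The surface}
Let $\Lambda$ be the ring of Witt vectors of $k$. Fix an embedding
$\Lambda\subset\CC$ and lift the $c_i$ to $\Lambda$. Let $S$ be the blow-up of
$\PP^1_\Lambda\times\PP^1_\Lambda$, with coordinates $(x,y)$, along the six
sections $(c_i,c_i)$. Write $\Theta_i$ for the exceptional divisors, and write
$A_i$, $A_i'$ and $\Delta$ for the strict transforms of $x=c_i$, $y=c_i$ and
$x=y$. These nineteen \emph{boundary curves} form a divisor with normal crossings
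relative to $\Lambda$. In each geometric fiber of $S$, two of them meet in at most
one point, and:
\begin{itemize}
\item $A_i^2=-1$, and $A_i$ meets $\Theta_i$ and the five $A_j'$ with $j\ne i$
 (and symmetrically for $A_i'$);
\item $\Delta^2=-4$, and $\Delta$ meets the six $\Theta_i$;
\item $\Theta_i^2=-1$, and $\Theta_i$ meets $A_i$, $A_i'$ and $\Delta$.
\end{itemize}

The complement $U$ of the boundary curves is the locus where the eight points
$c_1,\dots,c_6,x,y$ are distinct. Let $H_{x,y}$ be the double cover of $\PP^1$
branched at these points; it has genus $3$. Locally on $U$ these curves form a
family, which is unique up to quadratic twist. The hyperelliptic involution acts
on cohomology by $-1$, so the lines in the spaces $H^1(H_{x,y},\Fl)$ form a
well-defined finite \'etale cover $\cP\to U$.

Choose a base point in $U(\CC)$ and let $V$ be the corresponding space
$H^1(H_{x,y},\Fl)$. It is a symplectic space of dimension $6$, and we identify it
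with homology by Poincar\'e duality. Since $\Lambda$ contains the $\ell$-th roots
of unity, the monodromy group $G$ of $\cP$ lies in $\Sp(V)/\{\pm1\}$. Let
$Y_U\to U$ be the connected Galois cover with group $G$ that trivializes $\cP$,
and let
\[
 \pi\colon Y\to S
\]
be the normalization of $S$ in $Y_U$. The sections of $\cP$ over $Y_U$ correspond,
$G$-equivariantly, to the lines in $V$. We call the irreducible components of
$Y\setminus Y_U$ the \emph{boundary components} of $Y$.

For $\delta\in V$, let $T_\delta$ be the transvection
$u\mapsto u+\pair{u}{\delta}\delta$. For a nondegenerate plane $W\subset V$, let
$\iota_W$ be the involution that is $-1$ on $W$ and $1$ on $W^\perp$. We use the
same symbols for the classes of these maps modulo $\pm1$.

We recall the usual description of hyperelliptic monodromy (see for
instance~\cite[Chapters 6 and 9]{FM}). By an \emph{arc} we mean an embedded arc in
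$\PP^1(\CC)$ that joins two of the eight branch points and avoids the others. Its
preimage in $H_{x,y}$ is a circle, which gives a class in $V$ up to sign.
\begin{enumerate}
\item[(a)] The classes of two arcs that meet only in one common endpoint have
 pairing $\pm1$.
\item[(b)] The six arcs of a tree on seven of the branch points give a basis of
 $V$, because $H_{x,y}$ minus a disc retracts onto the preimage of the tree. Hence
 the arcs of any forest on at most seven of the points give independent classes.
\item[(c)] A full twist of the endpoints of an arc of class $\delta$ acts by
 $T_\delta^{\pm2}$. A full twist of a disc containing exactly three branch points
 acts by $\iota_W$, where $W$ is the plane spanned by the arcs in the disc.
\end{enumerate}

\begin{lemma}
\label{lemma-local}
Let $\Sigma$ be a boundary component of $Y$.
\begin{enumerate}
\item[\rm(i)] If $\Sigma$ lies over some $A_i$, $A_i'$ or $\Delta$, its inertia
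 group is generated by $T_\delta$ for some $\delta\ne0$, and we put
 $W_\Sigma:=\Fl\delta$. If $\Sigma$ lies over some $\Theta_i$, its inertia group is
 generated by $\iota_W$ for some nondegenerate plane $W$, and we put
 $W_\Sigma:=W$.
\item[\rm(ii)] If another boundary component $\Sigma'$ meets $\Sigma$, then
 $\pi(\Sigma')\ne\pi(\Sigma)$. Moreover, either $W_\Sigma$ and $W_{\Sigma'}$ are
 distinct lines, or one of them is a plane and the other is a line in that plane.
\item[\rm(iii)] Both $Y$ and $\Sigma$ are smooth and projective over $\Lambda$, with
 geometrically connected fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
Inertia groups can be computed over $\CC$. A small loop around $A_i$, $A_i'$ or
$\Delta$ is a full twist of two branch points, and a small loop around $\Theta_i$
is a full twist of a disc containing $c_i$, $x$ and $y$. So (i) follows from (c).

Consider a complex point of $Y$ above a crossing of two boundary curves. At
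$A_i\cap A_j'$ the two relevant arcs are disjoint, so by (b) they span distinct
lines. At a crossing on $\Theta_i$ the relevant arc lies in the disc around $c_i$,
so we get a line in a plane. In both cases the two inertia groups commute and
intersect trivially. If their orders are $e_1,e_2\in\{2,\ell\}$, the stabilizer of
the point therefore has order $e_1e_2$.

Now let $t_1,t_2$ be local equations for the two boundary curves at the closed
point of the crossing. Since $e_1$ and $e_2$ are invertible in $\Lambda$,
Abhyankar's lemma~\cite[XIII, \S5]{SGA1} shows that each connected component of $Y$
over the strict henselization of $S$ is a quotient of the cover
$t_1=\tau_1^{e_1}$, $t_2=\tau_2^{e_2}$. By the preceding paragraph its degree is at
least $e_1e_2$, so it is equal to that cover. At a point on only one boundary
curve, the same lemma gives the local form $t_1=\tau_1^{e_1}$.

Thus $Y$ is smooth over $\Lambda$, and so is the reduced preimage of each boundary
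curve. In particular, distinct components over one boundary curve are disjoint.
The local form also shows that two components that meet do so at a complex point,
and (ii) follows. Finally, a connected smooth projective scheme over the strictly
henselian ring $\Lambda$ has geometrically connected fibers.
\end{proof}

By (iii), the surfaces $Y_k$ and $Y_\CC$ have the same boundary components and the
same intersection numbers among them. Note also that
$W_{\gamma\Sigma}=\gamma W_\Sigma$ for $\gamma\in G$.

\subsection{Monodromy along the boundary}
Fix a nonzero vector $v\in V$ for the rest of the paper. Let $G_\Sigma$ denote the
stabilizer of $\Sigma$ in $G$. The next lemma says that, apart from some special
$\Sigma$, few of the neighbors of $\Sigma$ have their subspace orthogonal to $v$.

\begin{lemma}
\label{lemma-few}
Let $\Sigma$ and $\Sigma'$ be distinct boundary components that meet. Suppose
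either that $W_\Sigma$ is a plane and $v\notin W_\Sigma^\perp$, or that $W_\Sigma$ is
a line and $v\in W_\Sigma^\perp\setminus W_\Sigma$. Then the proportion of elements
$\gamma\in G_\Sigma$ for which $v\perp\gamma W_{\Sigma'}$ is at most $6/\ell$.
\end{lemma}

\begin{proof}
Let $N$ be a small neighborhood of $\pi(\Sigma)$ in $S(\CC)$. After moving the base
point along a suitable path, we may identify $G_\Sigma$ with the image of
$\pi_1(N\cap U(\CC))$. We replace $G_\Sigma$ by its preimage in $\Sp(V)$, which does
not change the proportion.

First let $\Sigma$ lie over $\Theta_i$. In $N$ the points $x$ and $y$ move freely in
a small disc about $c_i$. Twisting each of them around $c_i$, we find that
$G_\Sigma$ contains the transvections in two independent vectors of $W_\Sigma$.
These generate $\SL(W_\Sigma)$, so the lines $\gamma W_{\Sigma'}$ are equally
distributed among the $\ell+1$ lines of $W_\Sigma$. Exactly one of those lines is
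orthogonal to $v$, and the proportion is $1/(\ell+1)$.

In the remaining cases write $W_\Sigma=\Fl\delta$. The $G_\Sigma$-orbit $\Omega$ of
$v$ is contained in $W_\Sigma^\perp\setminus W_\Sigma$. By
Lemma~\ref{lemma-local}(ii) we can choose $\delta'\in W_{\Sigma'}\setminus W_\Sigma$.
It is enough to show that at most $(6/\ell)\#\Omega$ elements of $\Omega$ are
orthogonal to $\delta'$.

Let $\Sigma$ lie over $A_i$; the case of $A_i'$ is the same. Keep $x$ very close to
$c_i$. Join $y$ to the five points $c_j$ with $j\ne i$ by arcs that meet only at $y$
and stay away from $x$ and $c_i$, and call their classes $\eps_1,\dots,\eps_5$. By
(a) and (b) these classes are pairwise non-orthogonal and form a basis of
$W_\Sigma^\perp$. Moving $y$ along each arc and around its far end shows that
$G_\Sigma$ contains each $T_{\eps_j}$. Since $\delta'\notin W_\Sigma$, there is an
index $a$ with $\pair{\eps_a}{\delta'}\ne0$. For $u\in\Omega$ put
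\[
 P_u(t_0,\dots,t_5):=
 \pair{T_{\eps_a}^{t_0}T_{\eps_1}^{t_1}\cdots T_{\eps_5}^{t_5}u}{\delta'}.
\]
This is a polynomial over $\Fl$ of degree at most $1$ in each variable. To see that
it is nonzero, choose $j$ with $\pair{u}{\eps_j}\ne0$, as we may because
$u\notin W_\Sigma$. If $j=a$, the coefficient of $t_0$ is
$\pair{u}{\eps_a}\pair{\eps_a}{\delta'}\ne0$. If $j\ne a$, the coefficient of
$t_0t_j$ is $\pair{u}{\eps_j}\pair{\eps_j}{\eps_a}\pair{\eps_a}{\delta'}\ne0$.
Hence $P_u$ vanishes on a proportion at most $6/\ell$ of $\F_\ell^6$. For each fixed
$(t_0,\dots,t_5)$ the product of transvections permutes $\Omega$, so averaging over
$u\in\Omega$ gives the bound.

Finally let $\Sigma$ lie over $\Delta$. Keep $x$ very close to $y$, and take $\delta$
to be the class of the short arc between them. Extend this arc to a star centered
at $y$ by adding arcs to $c_1,\dots,c_6$, with classes $\eps_1,\dots,\eps_6$ signed so
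that $\pair{\delta}{\eps_j}=1$. By (b), these classes and $\delta$ span $V$. Moving
$x$ and $y$ together along the $j$-th arc and around $c_j$ shows that $G_\Sigma$
contains the involution $\iota_j$ attached to the plane spanned by $\delta$ and
$\eps_j$. For $u\in W_\Sigma^\perp$ we have $\iota_ju=u-2\pair{u}{\eps_j}\delta$, and
so
\[
 \iota_j\iota_{j'}u=u+2\pair{u}{\eps_{j'}-\eps_j}\delta.
\]
If the numbers $\pair{u}{\eps_j}$ all had the same value $a$, then $u-a\delta$ would
be orthogonal to $V$, and $u$ would lie in $W_\Sigma$. So for each $u\in\Omega$ some
$\iota_j\iota_{j'}$ moves $u$ by a nonzero multiple of $\delta$. Since
$\iota_j\iota_{j'}$ fixes $\delta$, it follows that $\Omega$ is a union of cosets of
$\Fl\delta$. Here $W_{\Sigma'}$ is a nondegenerate plane spanned by $\delta$ and
$\delta'$, so each coset contains exactly one vector orthogonal to $\delta'$. The
proportion is therefore at most $1/\ell$.
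\end{proof}

\subsection{Intersection numbers}
Give each boundary component a weight:
\[
 w(\Sigma):=
 \begin{cases}
 0 &\text{if $W_\Sigma$ is a line and $v\notin W_\Sigma^\perp$;}\\
 2 &\text{if $W_\Sigma$ is a line and $v\in W_\Sigma^\perp\setminus W_\Sigma$;}\\
 12&\text{if $W_\Sigma$ is a line and $v\in W_\Sigma$;}\\
 1 &\text{if $W_\Sigma$ is a plane and $v\notin W_\Sigma^\perp$;}\\
 8 &\text{if $W_\Sigma$ is a plane and $v\in W_\Sigma^\perp$.}
 \end{cases}
\]
Let $\widetilde\Sigma$ denote $\Sigma$ multiplied by its ramification index over $S$,
and put
\[
 Z:=\sum_\Sigma w(\Sigma)\widetilde\Sigma.
\]

\begin{prop}
\label{prop-negative}
On $Y_k$ and on $Y_\CC$ we have $Z\cdot\Sigma<0$ for every component $\Sigma$ of $Z$.
\end{prop}

\begin{proof}
We compute on $Y_\CC$. Let $\Gamma=\pi(\Sigma)$, so that
$\pi_*\widetilde\Sigma=\#G_\Sigma\cdot\Gamma$. The components over $\Gamma$ are
disjoint, so
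\[
 \widetilde\Sigma^2=\widetilde\Sigma\cdot\pi^*\Gamma=\#G_\Sigma\cdot\Gamma^2.
\]
If $\Gamma'$ is a boundary curve that crosses $\Gamma$, then likewise
$\widetilde\Sigma\cdot\pi^*\Gamma'=\#G_\Sigma$. The points of $\Sigma$ above
$\Gamma\cap\Gamma'$ form one $G_\Sigma$-orbit, so they contribute equally to this
number, and each lies on exactly one component over $\Gamma'$. For each $\Gamma'$
choose a component $\Sigma'$ over $\Gamma'$ that meets $\Sigma$. We obtain
\begin{equation}
\label{eqn-average}
 \frac{Z\cdot\widetilde\Sigma}{\#G_\Sigma}
 =w(\Sigma)\,\Gamma^2+\sum_{\Gamma'}\frac1{\#G_\Sigma}
   \sum_{\gamma\in G_\Sigma}w(\gamma\Sigma').
\end{equation}
We bound the right-hand side in each case, using Lemma~\ref{lemma-local}(ii).

Suppose $w(\Sigma)=12$. A neighboring line is different from $W_\Sigma=\Fl v$, so it
has weight at most $2$. A neighboring plane contains $v$ and is nondegenerate, so it
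has weight $1$. Thus \eqref{eqn-average} is at most $-12+5\cdot2+1$ if $\Gamma$ is
$A_i$ or $A_i'$, and it equals $-48+6$ if $\Gamma=\Delta$.

Suppose $w(\Sigma)=8$. A neighboring line lies in $W_\Sigma$, so it is orthogonal to
$v$ and does not contain $v$. Thus \eqref{eqn-average} equals $-8+3\cdot2$.

In the other two cases Lemma~\ref{lemma-few} applies. If $w(\Sigma)=1$, then
\eqref{eqn-average} is at most
\[
 -1+3\cdot12\cdot6/\ell=-1+216/\ell.
\]
If $w(\Sigma)=2$, it is at most
\[
 -2+5\cdot12\cdot6/\ell+(1+8\cdot6/\ell)=-1+408/\ell
\]
when $\Gamma$ is $A_i$ or $A_i'$, and at most
\[
 -8+6(1+8\cdot6/\ell)=-2+288/\ell
\]
when $\Gamma=\Delta$. All of these numbers are negative, since $\ell\ge409$.
\end{proof}

We now use the following theorem of Artin and Keel: \emph{every nef and big line
bundle on a projective surface over\/ $\Fpbar$ has a positive power that is generated
by its global sections} (see \cite[Corollary~0.3]{Ke}, and
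compare~\cite[Theorem~2.9]{Ar}).

\begin{cor}
\label{cor-curve}
There is an irreducible closed curve $B_0\subset Y_k$, possibly singular, that meets
$Y_U$ and has the following property. Each point of $B_0\setminus Y_U$ lies on exactly
one boundary component $\Sigma$, and $W_\Sigma$ is a line that is not orthogonal to
$v$.
\end{cor}

\begin{proof}
Write $Z=\sum Z_i$, where the $Z_i$ are positive multiples of distinct components.
For rational numbers $a_i$ we have
\[
 \Bigl(\sum a_iZ_i\Bigr)^2=\sum_i a_i^2\,(Z\cdot Z_i)
   -\sum_{i<j}(a_i-a_j)^2\,(Z_i\cdot Z_j),
\]
so the matrix $(Z_i\cdot Z_j)$ is negative definite by
Proposition~\ref{prop-negative}. Fix an ample divisor $L_0$ on $Y_k$. There is then a
rational combination $Z'$ of the $Z_i$ such that $L:=L_0+Z'$ has degree $0$ on every
$Z_i$. Write $Z'=Z^+-Z^-$, with $Z^\pm$ effective and without common components. Then
\[
 0\ge-L_0\cdot Z^-=Z'\cdot Z^-\ge-(Z^-)^2,
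\]
which forces $Z^-=0$. Hence $L$ is nef and big.

By the theorem just quoted, some positive multiple of $L$ is linearly equivalent to
an effective divisor that avoids any prescribed finite set. We make it avoid one
point on each boundary component, and all the points where two boundary components
meet. This divisor is nonzero and contains no boundary component. It is disjoint from
$Z$ because $L\cdot Z_i=0$. Let $B_0$ be any of its irreducible components. The
boundary components that $B_0$ meets have weight $0$, as required.
\end{proof}

\section{Dihedral covers with good reduction}
\label{sec-dihedral}

We now turn the curve of Corollary~\ref{cor-curve} into a family. The passage from a
cyclic unramified cover of a hyperelliptic curve to a dihedral cover of the line is
classical; see for example~\cite{El}.

\begin{proof}[Proof of Proposition~{\rm\ref{prop-intro}}]
Let $K$ be the function field of $B_0$. The map to $S$ gives points
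$x,y\in\PP^1(K)$. They are not both constant, because $\pi$ is finite and $B_0$ meets
$Y_U$. Let $H=H_{x,y}$. The section of $\cP$ attached to the line $\Fl v$ determines a
connected cyclic unramified cover $\widetilde H\to H$ of degree $\ell$ over an
algebraic closure of $K$. The hyperelliptic involution acts on $H^1$ by $-1$, so
$\widetilde H\to\PP^1$ is Galois with dihedral group of order $2\ell$. Let $\iota$ be
a reflection in this group. Then $F:=\widetilde H/\iota$ is a dihedral cover of
$\PP^1$ with the required branch points.

Replace $K$ by a finite extension over which $\widetilde H$ and the group action are
defined. Let $B$ be the curve with function field $K$, and let $\cF$ be the
normalization of $B\times\PP^1$ in $F$. The map $\cF\to B$ is smooth outside finitely
many fibers, and where it is smooth the formation of $\cF$ commutes with finite
extensions of $K$. So it suffices to show, for each $b\in B(k)$, that $\cF$ becomes
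smooth over $b$ once we adjoin a $2\ell$-th root of a uniformizer at $b$ and
normalize. Indeed, we can then adjoin the $2\ell$-th root of one function with simple
zeros at all the exceptional points.

Let $R$ be the ring obtained from $\widehat\OO_{B,b}$ by adjoining such a root. Let
$\cH$ and $\widetilde\cH$ be the normalizations of $\PP^1_R$ in $H$ and
$\widetilde H$. We must show that $\widetilde\cH/\iota$ is smooth over $R$. Choose a
coordinate $z$ on $\PP^1_k$ in which the eight branch points $z_1,\dots,z_8$ lie in
$R$. Every element of $K$ is a square in the fraction field of $R$, so $\cH$ is the
double cover
\begin{equation}
\label{eqn-model}
 u^2=(z-z_1)\cdots(z-z_8).
\end{equation}
By Corollary~\ref{cor-curve}, the reductions of the $z_i$ are distinct except perhaps
for one pair. The special fiber of $\cH$ is thus integral, and it is either smooth or
has one node.

By Abhyankar's lemma, $\widetilde\cH\to\cH$ is \'etale over the generic point of the
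special fiber. By purity it is then \'etale away from the node. The quotient of a
smooth relative curve by a group of invertible order is smooth, so
$\widetilde\cH/\iota$ is smooth except possibly above the node. We may therefore
assume that there is a node, and that $z_1$ and $z_2$ have the same reduction. Let
$b_0\in B_0$ be the image of $b$, and let $\Sigma$ be the boundary component through
$b_0$.

We claim that $\widetilde\cH\to\cH$ is not \'etale over the node. Suppose it is. Let
$\OO$ be the strict henselization of $S_k$ at $\pi(b_0)$. Equation~\eqref{eqn-model}
defines a proper curve over $\OO$ whose pullback to $R$ is $\cH$. By proper base
change, our cyclic \'etale cover of $\cH$ comes from a cyclic \'etale cover of this
curve. We obtain a section of $\cP$ over $\Spec\OO\times_SU$. Pull this section back to
the strict henselization of $Y_k$ at $b_0$, with $\Sigma$ removed. That scheme is
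connected, and at a point over the generic point of $B_0$ the pullback agrees with the
section attached to $\Fl v$. So the two sections are equal, and the line $\Fl v$ is
fixed by the inertia group of $\Sigma$. But a nontrivial transvection $T_\delta$ fixes
only the lines orthogonal to $\delta$. This contradicts Corollary~\ref{cor-curve}, and
the claim follows.

Put $d=(z_1-z_2)/2$, and write $d=\alpha^\ell$ with $\alpha\in R$. Completing the square
in~\eqref{eqn-model}, we see that the completed local ring of $\cH$ at the node is
\[
 R[[s,t]]/(st-d^2),
\]
with the hyperelliptic involution exchanging $s$ and $t$. This is a surface singularity
of type $A$, so its class group is cyclic. Its units are $\ell$-th powers. By Kummer
theory, its punctured spectrum has at most one connected cyclic \'etale cover of degree
$\ell$. The claim now shows that $\widetilde\cH$ has a single point above the node, with
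completed local ring
\[
 R[[\sigma,\tau]]/(\sigma\tau-\alpha^2),
 \qquad s=\sigma^\ell,\quad t=\tau^\ell.
\]
Since $\ell$ is odd, the lifts of the hyperelliptic involution to this ring are all
conjugate to the one that exchanges $\sigma$ and $\tau$. The invariant ring of that
involution is $R[[\sigma+\tau]]$. Hence $\widetilde\cH/\iota$ is smooth here as well.
\end{proof}

\begin{remark}
Near a collision, $\phi$ is given by $\sigma+\tau\mapsto\sigma^\ell+\tau^\ell$, up to an
affine change of coordinate. This is a rescaled Chebyshev polynomial, which specializes
to the $\ell$-th power map as its two finite critical values come together.
\end{remark}

\section{Families of every genus}
\label{sec-every}

Fix $B$, $\cF$ and $\phi$ as in Proposition~\ref{prop-intro}. To prove our two theorems
we will pull $\cF$ back along constant covers of the line, which requires no change of
base.

\subsection{Fiber products}
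The following lemma describes the covers that we are allowed to use.

\begin{lemma}
\label{lemma-product}
Let $C$ be a curve over $k$ of genus at least $2$. Let $C\to\PP^1$ be a cover of degree
$n$ that is unramified outside $\{c_1,\dots,c_6\}$ and whose ramification indices are at
most $2$. Then the normalization $X$ of $\cF\times_{\PP^1}C$ is a non-isotrivial family
over $B$ of genus
\[
 g=g(C)+(\ell-1)n,
\]
and it has at least $3g/\ell$ pairwise disjoint sections.
\end{lemma}

\begin{proof}
The geometric generic fiber of $\phi$ has ramification indices $1,2,\dots,2$ above
$c_i$. Since $p$ is odd, these points are separable over $k(B)$, and so the unique
unramified one is rational. Since $\phi$ is finite, the pullback of $B\times\{c_i\}$ has
no vertical components. Therefore
\begin{equation}
\label{eqn-fiber}
 \phi^*(B\times\{c_i\})=D_i+2D_i',
\end{equation}
where $D_i$ is a section of $\cF\to B$ and $D_i'$ is an effective divisor that does not
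contain $D_i$.

We check that $X\to B$ is smooth at the points above a given $Q\in C(k)$. If
$C\to\PP^1$ is unramified at $Q$, then the fiber product is \'etale over $\cF$ at those
points. Otherwise $Q$ lies over some $c_i$, and \'etale locally the cover is
$\zeta^2=z-c_i$. By~\eqref{eqn-fiber} we can write $z-c_i=fh^2$ locally on $\cF$, where
$f$ is a local equation for $D_i$. Thus $f$ is either a unit or a relative coordinate
over $B$. In both cases the cover $\xi^2=f$ is smooth over $B$. It is the normalization
of $\zeta^2=fh^2$, by way of $\zeta=h\xi$. So $X\to B$ is smooth.

Now pass to the geometric generic fiber. The Galois closure of $C\to\PP^1$ is unramified
at $x$, while the dihedral group is generated by its inertia groups above $x$. The two
Galois closures are therefore linearly disjoint, so the geometric fibers of $X\to B$ are
connected.

Let $\nu$ be the number of points of $C$ that lie over $\{c_1,\dots,c_6\}$ and are
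unramified. By Abhyankar's lemma, the generic fiber of $X$ is a dihedral cover of $C$
branched exactly at these $\nu$ points and at the $2n$ points over $x$ and $y$. The
Hurwitz formula gives
\begin{align*}
 2g(C)-2&=-2n+(6n-\nu)/2=n-\nu/2,\\
 2g-2&=\ell(n-\nu/2)+(\ell-1)(2n+\nu)/2=(2\ell-1)n-\nu/2.
\end{align*}
Subtracting gives the formula for $g$.

Suppose $X$ were isotrivial, so that its geometric generic fiber came from a curve $X_0$
over $k$. The tangent bundle of $C$ has negative degree, so the $k$-scheme $\Hom(X_0,C)$
has zero tangent space at every nonconstant map. The map from the generic fiber to $C$
would then be defined over $k$, and its branch points would be constant. This is
impossible, since they include the points over $x$ and $y$.

Finally, let $Q\in C(k)$ lie over $c_i$. Then $D_i\times\{Q\}$ is a section of
$\cF\times_{\PP^1}C$. At its generic point the fiber product is \'etale over $B\times C$,
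hence normal, so this section lifts to $X$. Different points $Q$ give disjoint sections,
as one sees by projecting to $C$. There are at least $3n$ such points, and the formula
for $2g-2$ shows that $g\le\ell n$.
\end{proof}

\subsection{Double covers of elliptic curves}
It remains to show that $g(C)+(\ell-1)n$ takes every large value, with $C$ defined over a
fixed finite field. This is where we use double covers to fill the gaps in a sequence of
unramified covers, as in~\cite{EHKPWZ}. Our branch points are confined to one fiber, so
we assemble the branch divisors from sets of torsion points.

\begin{lemma}
\label{lemma-fill}
Let $E$ be an elliptic curve over $k$ and let $M$ be a positive integer. There is a
finite field of definition\/ $\Fq$ for $E$ such that every sufficiently large integer has
the form
\[
 g(C)+M\deg(C\to E),
\]
where $g(C)\ge2$ and $C\to E$ is a cover over\/ $\Fq$ that is unramified outside the
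origin and has ramification indices at most $2$.
\end{lemma}

\begin{proof}
Let $N>8M$ be a power of $2$. For each integer $u\in[N,4N]$ prime to $p$, choose an
isogeny $\psi_u\colon E_u\to E$ of degree $u$. Choose $\Fq$ so large that these finitely
many isogenies, the points of their kernels, and the points of the groups $E_u[4]$ are
all defined over $\Fq$. Call a number \emph{admissible} if it equals $4^iu$ for such a $u$
and some $i\ge1$.

Let $m=4^iu$ be admissible. The isogeny $\psi:=\psi_u\circ[2^i]$ is \'etale of degree
$m$. We claim that whenever $0<2j<m$ there is a Galois-stable set $T\subset\ker\psi$ with
$2j$ elements whose sum lies in $2E_u(\Fq)$.

We build $T$ from disjoint blocks of two kinds. The first kind are the $u-1$ sets
$[2^i]^{-1}(P)$, where $P$ is a nonzero point of $\ker\psi_u$. Each has $4^i$ elements,
and their sum is $2^iP$. For the second kind, choose a subgroup $K_1\subset E_u$ of order
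$2$, and put $K_{2a}=E_u[2^a]$ and $K_{2a+1}=[2^a]^{-1}(K_1)$. The blocks are the sets
$K_{a+1}\setminus K_a$ with $1\le a<2i$. They lie in $E_u[2^i]$ and have
$2,4,\dots,2^{2i-1}$ elements. Each is stable under negation, so its sum lies in
$E_u[2]$, which is contained in $2E_u(\Fq)$. All the blocks are Galois-stable. Now write
$2j=4^ir+r'$ with $0\le r<u$ and $0\le r'<4^i$. Take $r$ blocks of the first kind,
together with the blocks of the second kind given by the binary expansion of the even
number $r'$. This proves the claim.

Let $2Q$ be the sum of the points of $T$, with $Q\in E_u(\Fq)$. There is a function
$f\in\Fq(E_u)$ with divisor $T-2(Q)-(2j-2)(0)$. Adjoining $\sqrt f$ gives a double cover
$C\to E_u$ branched exactly at $T$, so $g(C)=j+1$. Its composite with $\psi$ is a cover
of the kind we want, and
\[
 g(C)+M\deg(C\to E)=j+1+2Mm.
\]

Now let $g\ge8MN+2$. Let $m$ be the largest admissible number with $2Mm\le g-2$, and let
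$m'$ be the next admissible number. Consecutive integers prime to $p$ differ by at most
$2$, and both $N$ and $4N$ are prime to $p$, so $m'\le(1+2/N)m$. The integer
$j:=g-1-2Mm$ therefore satisfies
\[
 1\le j\le2M(m'-m)\le4Mm/N<m/2,
\]
and the cover attached to $m$ and $j$ gives the value $g$.
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{thm-main}} and~{\rm\ref{thm-marked}}]
Take $\ell=409$, or $\ell=419$ if $p=409$. Let $E\to\PP^1$ be the double cover branched
at $c_1,\dots,c_4$, and take a point above $c_5$ as the origin of $E$. Apply
Lemma~\ref{lemma-fill} with $M=2(\ell-1)$. Enlarge $\Fq$ so that $B$, $\cF$, $\phi$ and
$E\to\PP^1$ are defined over it.

For every sufficiently large $g$ we obtain a cover $C\to E\to\PP^1$ over $\Fq$, of degree
$n$ say, that satisfies the hypotheses of Lemma~\ref{lemma-product} and has
$g(C)+(\ell-1)n=g$. Normalization commutes with the extension $k/\Fq$, so that lemma gives
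a non-isotrivial family of genus $g$ over $B$, defined over $\Fq$. Over $k$ it has at
least $3g/419>g/140$ pairwise disjoint sections. This proves Theorem~\ref{thm-marked}.

Only finitely many genera $g\ge3$ remain. By~\eqref{eqn-finite}, each of them occurs for
a non-isotrivial family over some curve $B_g$ over $k$. Choose a curve $B'$ with
nonconstant maps to $B$ and to these finitely many $B_g$, and pull all the families back
to $B'$. They remain non-isotrivial, and after one more finite extension of $\Fq$ they
are all defined over $\Fq$. This proves Theorem~\ref{thm-main}.
\end{proof}

\section{Other characteristics}
\label{sec-limits}

Most of our argument applies over the complex numbers. Proposition~\ref{prop-negative}
was proved there, and the geometric constructions of Sections~\ref{sec-dihedral}
and~\ref{sec-every} work over any algebraically closed field in which $2\ell$ is
invertible. So if $Y_\CC$ contains a curve with the property in
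Corollary~\ref{cor-curve}, for even one choice of $\ell$ and $c_1,\dots,c_6$, then
$b_\CC(g)$ is bounded. Because $Z$ is negative definite, Grauert's criterion contracts it
to finitely many points of a normal complex surface. If that surface were projective, a
general hyperplane section would give the curve we need. We do not know whether it is.
The theorem of Artin and Keel has no analogue over $\CC$, since it rests on the fact that
numerically trivial line bundles over $\Fpbar$ have finite order. For the same reason the
proof gives no bound on the genus of $B$ that is uniform in $p$.

In characteristic $2$ the contraction theorem is available, but the reflections in our
dihedral covers become wild. The proof of Lemma~\ref{lemma-product} uses the fact that
$k((z))$ has only one quadratic extension, which fails in characteristic $2$. We do not
know whether $b_k(g)$ is bounded in that case.

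\end{document}
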